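\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}

\title{The strong circular law:\\ a short proof of the least singular value estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ be an $n\times n$ matrix of independent copies of a complex random
variable with mean $0$ and variance $1$. A central step in the proof of the strong
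circular law is a lower tail bound for the least singular value of a deterministic
shift $M+N_n$. Jain showed that if $\|M\|\le n^{0.51}$, then for all $\eta\ge0$,
\[
\Pr\left(s_n(M+N_n)\le\eta\right)\lesssim n^{5/2}\eta+\exp(-cn^{1/50}).
\]
We give a short, self-contained proof of this estimate. It needs only a bound on
the Hilbert--Schmidt norm of $M$, and it covers the whole range
$\|M\|\le n^{3/4-\epsilon}$, with a suitable exponent in place of $1/50$.

A Gaussian integral and Hadamard's inequality replace all operator norm estimates
for heavy-tailed matrices. The counting problem in inverse Littlewood--Offord
theory is solved by an induction on the number of coordinates, in a form that
handles sparse and non-sparse vectors together.
\end{abstract}

\section{Introduction}

Let $z$ be a complex random variable with mean $0$ and variance $1$, and let $N_n$
be an $n\times n$ matrix whose entries are independent copies of $z$. The
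\emph{strong circular law} says that, almost surely, the empirical distribution of
the eigenvalues of $N_n/\sqrt n$ tends to the uniform measure on the unit disc. In
this generality it is due to Tao and Vu \cite{TV10}, following work of Girko, Bai
and many others; see \cite{BC} for the history.

To pass from singular values to eigenvalues, one has to know that
$N_n-x\sqrt n\,I$ is rarely close to being singular, for each fixed $x\in\C$. Write
$s_n(\cdot)$ for the least singular value. Using inverse Littlewood--Offord theory,
Tao and Vu \cite{TV08} proved that for all $a,b>0$ there is $b'>0$ such that
\[
\Pr\left(s_n(M+N_n)\le n^{-b'}\right)\lesssim n^{-a}
\qquad\text{whenever }\|M\|\le n^{b}.
\]
For the shifts relevant to the circular law, Jain \cite{J19} strengthened this to a
bound that is linear in the threshold, up to a stretched exponential error. The
purpose of this paper is to give a simpler proof of Jain's theorem. We prove it in
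the following form.

\begin{theorem}\label{thm:main}
Fix $\beta\ge0$ and $\kappa>0$ with $4\beta+13\kappa<1$. Let $z$ and $N_n$ be as
above, and let $M$ be a deterministic $n\times n$ complex matrix with
$\|M\|_{\HS}\le n^{1+\beta}$. Then, for every $\eta\ge0$,
\[
\Pr\left(s_n(M+N_n)\le\eta\right)\le C\left(n^{5/2}\eta+\exp(-cn^{\kappa})\right),
\]
where $C,c>0$ depend only on $\beta$, $\kappa$ and the law of $z$.
\end{theorem}

\begin{remark}
(1) Since $\|M\|_{\HS}\le\sqrt n\,\|M\|$, the choice $\beta=1/100$, $\kappa=1/50$
gives \cite[Theorem 1.1]{J19}, which assumes $\|M\|\le n^{0.51}$. One may even take
$\kappa=1/14$. The choice $\beta=1/4-\epsilon$, $\kappa=\epsilon/4$ gives the
extension to $\|M\|\le n^{3/4-\epsilon}$ stated there.

(2) Bounds of the optimal form $C\sqrt n\,\eta+Ce^{-cn}$ are known for real
matrices \cite{RV,RT,LTV}, and there is an optimal bound when the real and
imaginary parts of $z$ are i.i.d.\ and subgaussian \cite{Luh}. For sign matrices
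even the sharp constants are now known; see \cite{Gong} and its references. These
results do not cover an arbitrary complex $z$ and a complex shift. The sequel
\cite{J21} to \cite{J19} does, and it allows much larger $M$, but its bound is not
linear in $\eta$.
\end{remark}

We keep the outline of \cite{J19}, which builds on the least common denominator
method of Rudelson and Vershynin \cite{RV}. One shows that a vector annihilated by
$n-1$ rows of $M+N_n$ is unlikely to lie near a Gaussian integer vector, and then
uses the anti-concentration of the remaining row. The first task is the hard one.
In \cite{J19} it takes three ingredients, and the simplification lies in what
happens to each of them.

\begin{itemize}
\item The rounding error is split there into three pieces. These are controlled by
the $\infty\to2$ norms of submatrices, which are in turn estimated by concentration
on the symmetric group. We instead average over a Gaussian perturbation of the
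integer vector (Lemma~\ref{lem:gauss}). The cost is a determinant, whose
expectation is bounded using second moments alone.
\item Integer vectors with large concentration are counted there by a theorem
imported from \cite{J21}, which extends the finite field argument of Ferber, Jain,
Luh and Samotij \cite{FJLS}. We prove the count we need from Parseval's identity,
one coordinate at a time (Lemma~\ref{lem:count}).
\item Sparse vectors require a separate union bound there. Our count has the form
$(1+\cdots)^n$ with leading term exactly $1$, so a single sum covers all vectors.
\end{itemize}

Several ideas in the proof are borrowed. Lemma~\ref{lem:fourier} is the standard
Fourier bound in the style of Hal\'asz \cite{Hal}, in essentially the form used in
\cite{TV08,J19}. Lemma~\ref{lem:far} uses Jain's doubling trick and is a variant of
\cite[Proposition ``refined Diophantine'']{J21}; for real variables see
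\cite{FS,RV}. In Lemma~\ref{lem:count}, the observation that a new coordinate either
lowers the concentration or lies in a small set comes from the greedy argument of
Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. Bounding such a set through
Parseval's identity and its iterated sumsets follows Nguyen and Vu \cite{NV}. We
combine the two by a weighted induction, which needs no selection of subvectors.
Lemma~\ref{lem:gauss} is the usual inequality for shifts of a Gaussian measure. It
does the job of the random rounding and regularized Hilbert--Schmidt norm of
Livshyts \cite{Liv}, which developed ideas of Rebrova and Tikhomirov \cite{RT}.
Gaussian averaging is also used to control approximate null vectors of sign
matrices in \cite{Gong}, building on \cite{HSW}. No result from any of these papers
is assumed below.

\medskip
\noindent{\bf Organization: }Section~\ref{sec:tools} proves five short lemmas, and
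Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them. The standard
conditioning on $n-1$ rows is written out in Appendix~\ref{sec:app}.

\medskip
\noindent{\bf Notation: }We write $\Lambda=\Z+i\Z$ and $x\cdot y=\sum_jx_jy_j$, with
no conjugation. For vectors, $\|\cdot\|$ is the Euclidean norm. For matrices,
$\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ the Hilbert--Schmidt norm.
Integrals over $\C^m$ are with respect to Lebesgue measure. We denote by $z'$ an
independent copy of $z$, and by $X$ a vector of independent copies of $z$ whose
length is clear from the context. The positive constants $C,c$ may change from line
to line. They, and all asymptotic notation, depend only on $\beta$, $\kappa$ and
the law of $z$.

\section{Tools and auxiliary results}\label{sec:tools}

Since $z$ is not almost surely constant, we can fix $\lambda\in(0,1)$ with
\[
\Pr\left(\lambda\le|z-z'|^2\le\lambda^{-1}\right)\ge\lambda .
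\]
For the same reason, $q:=\bigl(\E e^{-\pi|z-z'|^2/2}\bigr)^{1/2}$ lies in $(0,1)$.
We also put $\mu:=\lambda/21$.

\subsection{Anti-concentration}

We work with a smoothed concentration function, and with a counterpart of it for
lattice vectors.

\begin{definition}
For $y\in\C^m$ and $r>0$, let
\[
f_r(y):=\sup_{b\in\C}\E\, e^{-\pi|X\cdot y-b|^2/r^2},
\qquad
\psi(y):=\sum_{j=1}^m\sin^2(\pi\Re y_j).
\]
Let $Q\subset\C$ be the unit square centered at $0$ with sides parallel to the axes.
For $w\in\Lambda^m$, let
\[
P(w):=\int_Qe^{-\mu\psi(\theta w)}\,d\theta\in(0,1],
\]
with $P=1$ for the empty vector.
\end{definition}

\begin{lemma}\label{lem:fourier}
For all $y\in\C^m$ and $r>0$,
\[
f_r(y)\le\frac{r^2}{\lambda}\int_\C
\exp\left(-\lambda\left(r^2|\theta|^2+\psi(\theta y)\right)\right)d\theta .
\]
\end{lemma}

\begin{proof}
Let $\phi(\xi):=\E e^{2\pi i\Re(\xi z)}$. The identity
$e^{-\pi|u|^2/r^2}=r^2\int_\C e^{2\pi i\Re(\theta u)}e^{-\pi r^2|\theta|^2}d\theta$
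gives
\[
f_r(y)\le r^2\int_\C e^{-\pi r^2|\theta|^2}\prod_j|\phi(\theta y_j)|\,d\theta .
\]
Let $\zeta$ have the law of $z-z'$ conditioned on
$\lambda\le|z-z'|^2\le\lambda^{-1}$. Then
\[
|\phi(\xi)|^2=1-2\,\E\sin^2\bigl(\pi\Re(\xi(z-z'))\bigr)
\le\exp\left(-2\lambda\,\E\sin^2(\pi\Re(\xi\zeta))\right).
\]
By Jensen's inequality,
$\prod_j|\phi(\theta y_j)|\le e^{-\lambda\E\psi(\theta\zeta y)}
\le\E e^{-\lambda\psi(\theta\zeta y)}$.
For each value of $\zeta$, substitute $\theta'=\theta\zeta$ in the integral. Since
$d\theta\le\lambda^{-1}d\theta'$ and $|\theta|^2\ge\lambda|\theta'|^2$, the lemma
follows.
\end{proof}

\begin{lemma}\label{lem:near}
There is a constant $C_0$, depending only on $\lambda$, with the following
property. If $r\ge1$, $w\in\Lambda^n$, $\|w\|_\infty\ge2r$ and $\|y-w\|\le r$, then
\[
f_r(y)\le\min\{q,\;C_0r^2P(w)\}.
\]
\end{lemma}

\begin{proof}
Some coordinate satisfies $|y_j|\ge r$. Conditioning on the other coordinates of
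$X$, and using $|u|^2+|u'|^2\ge|u-u'|^2/2$, we get
\[
f_r(y)^2\le\sup_b\E\, e^{-\pi(|zy_j-b|^2+|z'y_j-b|^2)/r^2}
\le\E\, e^{-\pi|z-z'|^2/2}=q^2 .
\]
For the second bound, the inequality $|\sin(s+t)|\le|\sin s|+|t|$ gives
$\psi(\theta w)\le2\psi(\theta y)+2\pi^2r^2|\theta|^2$. As $1+2\pi^2<21$, it follows
that
\[
|\theta|^2+\psi(\theta w)\le21\left(r^2|\theta|^2+\psi(\theta y)\right).
\]
The function $\theta\mapsto\psi(\theta w)$ is $\Lambda$-periodic, so
Lemma~\ref{lem:fourier} yields
\[
f_r(y)\le\frac{r^2}{\lambda}\int_Q e^{-\mu\psi(\theta w)}
\sum_{a\in\Lambda}e^{-\mu|\theta+a|^2}\,d\theta\le C_0r^2P(w).\qedhere
\]
\end{proof}

\subsection{Vectors far from the lattice}

\begin{lemma}\label{lem:far}
Let $v\in\C^n$, $\alpha>0$ and $R\ge n$. Suppose that
$\dist(\theta v,\Lambda^n)\ge\alpha$ for all $\theta\in\C$ with
$n\le|\theta|\le R$. Then, for all $t>0$ and $b\in\C$,
\[
\Pr\left(|X\cdot v-b|\le t\right)\le
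C\left(nt+e^{-2\lambda\alpha^2}+e^{-2\lambda t^2R^2}\right).
\]
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$, and let $\tilde v:=(v,iv)\in\C^{2n}$. If
$X\cdot v$ and $X'\cdot v$ are both within $t$ of $b$, then $(X,X')\cdot\tilde v$ is
within $2t$ of $(1+i)b$. Also, $\sin^2(\pi s)\ge4\dist(s,\Z)^2$ gives
$\psi(\theta\tilde v)\ge4\dist(\theta v,\Lambda^n)^2$. By Lemma~\ref{lem:fourier},
\[
\Pr\left(|X\cdot v-b|\le t\right)^2\le e^{\pi}f_{2t}(\tilde v)
\le Ct^2\int_\C
e^{-4\lambda t^2|\theta|^2-4\lambda\dist(\theta v,\Lambda^n)^2}\,d\theta .
\]
The regions $|\theta|<n$, $n\le|\theta|\le R$ and $|\theta|>R$ contribute at most
$Cn^2t^2$, $Ce^{-4\lambda\alpha^2}$ and $Ce^{-4\lambda t^2R^2}$, respectively. Now
take square roots.
\end{proof}

\subsection{The counting problem in inverse Littlewood--Offord theory}

The next lemma plays the role of \cite[Theorem 1.3]{J21}.

\begin{lemma}\label{lem:count}
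Let $\Omega\subset\Lambda$ be finite, let $k\ge1$ be an integer, and let
$\ell,\rho>0$. Then
\[
\left|\{w\in\Omega^n:P(w)\ge\rho\}\right|\le\rho^{-\ell}\Delta^n,
\qquad\text{where }\
\Delta:=1+\frac4{k\rho}+|\Omega|\,e^{-\mu\ell/(8k^2)}.
\]
\end{lemma}

\begin{proof}
Fix $j\ge0$ and $w\in\Lambda^j$ with $P(w)\ge\rho$. The function
$\nu(\theta):=e^{-\mu\psi(\theta w)}/P(w)$ is a probability density on $Q$, and it
is at most $1/\rho$. For $a\in\Lambda$, define
\[
\delta(a):=\left(\int_Q\sin^2(\pi\Re(\theta a))\,\nu(\theta)\,d\theta\right)^{1/2},
\qquad
B:=\left\{a\in\Lambda:\delta(a)\le\frac1{2k}\right\}.
\]

We first show that $B$ is small. The Fourier coefficient
$\hat\nu(a):=\int_Qe^{2\pi i\Re(\theta a)}\nu(\theta)\,d\theta$ has real part
$1-2\delta(a)^2$, and by Parseval's identity
$\sum_{a\in\Lambda}|\hat\nu(a)|^2=\int_Q\nu^2\le1/\rho$. Hence at most $4/\rho$
points $a$ satisfy $\delta(a)\le1/2$. The inequality
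$|\sin(s+t)|\le|\sin s|+|\sin t|$ and the triangle inequality in $L^2(\nu)$ show
that $\delta$ is subadditive. So the $k$-fold sumset $B+\dots+B$ consists of such
points.

Any finite non-empty sets $S,T\subset\Lambda$ satisfy $|S+T|\ge|S|+|T|-1$, because
in the lexicographic order the sets $S+\min T$ and $\max S+T$ have only one point in
common. Since $0\in B$, it follows that $k(|B|-1)\le|B+\dots+B|\le4/\rho$, that is,
\[
|B|\le1+\frac4{k\rho}.
\]

Next, append a coordinate $a$ to $w$. As $e^{-s}\le1-s/2$ on $[0,1]$,
\[
\frac{P(w,a)}{P(w)}=\int_Qe^{-\mu\sin^2(\pi\Re(\theta a))}\nu(\theta)\,d\theta
\le1-\frac{\mu\,\delta(a)^2}2 .
\]
This ratio is always at most $1$, and it is at most $e^{-\mu/(8k^2)}$ if
$a\notin B$. Therefore
\begin{equation}\label{eq:step}
\sum_{a\in\Omega}P(w,a)^\ell\le\Delta\,P(w)^\ell .
\end{equation}
Let $T_j$ be the sum of $P(w)^\ell$ over all $w\in\Omega^j$ with $P(w)\ge\rho$. If
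$P(w,a)\ge\rho$, then $P(w)\ge\rho$, so \eqref{eq:step} gives
$T_{j+1}\le\Delta T_j$. Since $T_0\le1$, we have $T_n\le\Delta^n$. Each term of
$T_n$ is at least $\rho^\ell$, which proves the lemma.
\end{proof}

\subsection{Gaussian averages near the kernel}

The last lemma is deterministic in the matrix. It detects a kernel vector near a
given point $w$, at a cost that involves only the lengths of the columns.

\begin{lemma}\label{lem:gauss}
Let $\sigma>0$, and let $g\in\C^n$ be a random vector with density
$\sigma^{-2n}e^{-\pi\|g\|^2/\sigma^2}$. Let $H$ be a complex matrix with $n$
columns. Then, for all $x\in\ker H$ and $w\in\C^n$,
\[
\E_g\, e^{-\pi\|H(w+g)\|^2}\ge
e^{-\pi\|x-w\|^2/\sigma^2}\prod_{j=1}^n\left(1+\sigma^2\|He_j\|^2\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Put $u:=x-w$, so that $H(w+g)=H(g-u)$. The left-hand side equals
\[
\sigma^{-2n}\int_{\C^n}e^{-\pi\|Hh\|^2}e^{-\pi\|h+u\|^2/\sigma^2}\,dh .
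\]
Average the integrand over $h$ and $-h$, and apply the AM--GM inequality and the
parallelogram law. This bounds the integral from below by
\[
e^{-\pi\|u\|^2/\sigma^2}\,\sigma^{-2n}
\int_{\C^n}e^{-\pi\|Hh\|^2-\pi\|h\|^2/\sigma^2}\,dh
=\frac{e^{-\pi\|u\|^2/\sigma^2}}{\det(I+\sigma^2H^*H)} .
\]
By Hadamard's inequality, the determinant of a positive definite matrix is at most
the product of its diagonal entries. Here these are $1+\sigma^2\|He_j\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By increasing $C$, we may assume that $n$ is large. Set
\[
L:=n^\kappa,\qquad R:=e^L,\qquad r:=n^\beta L^2,\qquad\sigma:=L/\sqrt n .
\]
The hypothesis $4\beta+13\kappa<1$ says precisely that
\begin{equation}\label{eq:param}
r^4L^5=o(n).
\end{equation}
Let $M_n:=M+N_n$, and let $A_j$ be the $(n-1)\times n$ matrix obtained by deleting
the $j$th row of $M_n$. Let $\mathcal E_j$ be the event that there exists
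$x\in\ker A_j$ with
\[
n\le\|x\|\le R\qquad\text{and}\qquad\dist(x,\Lambda^n)\le\sqrt L .
\]
Theorem~\ref{thm:main} is an immediate consequence of the next two propositions.

\begin{proposition}\label{prop:unstructured}
For all $\eta\ge0$, we have
$\Pr(s_n(M_n)\le\eta)\le C\left(n^{5/2}\eta+e^{-cL}\right)+\sum_{j=1}^n\Pr(\mathcal E_j)$.
\end{proposition}

\begin{proposition}\label{prop:structured}
For every $j$, we have $\Pr(\mathcal E_j)\le e^{-cn}$.
\end{proposition}

Proposition~\ref{prop:unstructured} follows by applying Lemma~\ref{lem:far} to one
row at a time; see Appendix~\ref{sec:app}. To prove
Proposition~\ref{prop:structured}, we fix the deleted row and write $A$ and
$\mathcal E$ for the corresponding matrix and event.

\subsection{Reduction to Gaussian integer vectors}

Let $g$ be the Gaussian vector of Lemma~\ref{lem:gauss}, independent of $A$, and let
\[
\Omega:=\{a\in\Lambda:|a|\le2R\},\qquad
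W:=\{w\in\Omega^n:\|w\|_\infty\ge2r\}.
\]
Note that $|\Omega|\le25R^2$.

\begin{proposition}\label{prop:reduction}
We have $\displaystyle\Pr(\mathcal E)^2\le e^{o(n)}\sum_{w\in W}\E_g\,f_r(w+g)^{n-1}$.
\end{proposition}

\begin{proof}
Consider the following two functions of $A$:
\[
D:=\prod_{j=1}^n\left(1+\frac{\sigma^2}{r^2}\|Ae_j\|^2\right),\qquad
Z:=\sum_{w\in W}\E_g\,e^{-\pi\|A(w+g)\|^2/r^2}.
\]
Suppose that $\mathcal E$ holds, with witness $x$, and choose $w\in\Lambda^n$ with
$\|x-w\|\le\sqrt L$. Since $\sqrt n\le\|x\|_\infty\le R$ and $L\le r\le n^{1/4}$, we
have $w\in W$. Lemma~\ref{lem:gauss} with $H=A/r$ then gives
$DZ\ge e^{-\pi L/\sigma^2}=e^{-\pi n/L}$. By the Markov and Cauchy--Schwarz
inequalities,
\[
\Pr(\mathcal E)^2\le e^{\pi n/L}\bigl(\E\sqrt{DZ}\bigr)^2
\le e^{\pi n/L}\,\E D\,\E Z .
\]
The columns of $A$ are independent, and
$\E\|A\|_{\HS}^2\le\|M\|_{\HS}^2+n^2\le2n^{2+2\beta}$. Hence
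\[
\E D\le\exp\left(\frac{\sigma^2}{r^2}\,\E\|A\|_{\HS}^2\right)\le e^{2n/L^2}.
\]
The rows of $A$ are also independent, and each is distributed as a deterministic
translate of $X$. Thus $\E e^{-\pi\|Ay\|^2/r^2}\le f_r(y)^{n-1}$ for every fixed
$y\in\C^n$, and so $\E Z\le\sum_{w\in W}\E_gf_r(w+g)^{n-1}$.
\end{proof}

\subsection{Summing over Gaussian integer vectors}

The following estimate completes the proof of Proposition~\ref{prop:structured}.

\begin{proposition}\label{prop:sum}
We have $\displaystyle\sum_{w\in W}\E_g\,f_r(w+g)^{n-1}\le e^{-cn}$.
\end{proposition}

\begin{proof}
We have $\E e^{\pi\|g\|^2/(2\sigma^2)}=2^n$ and $r^2/\sigma^2\ge nL^2$, so
$\Pr(\|g\|>r)\le2^ne^{-nL^2}$. As $f_r\le1$, the event $\|g\|>r$ contributes at most
$(50R^2e^{-L^2})^n\le e^{-n}$ to the sum. On the complementary event
Lemma~\ref{lem:near} applies. It therefore suffices to prove that
\begin{equation}\label{eq:sum}
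\sum_{w\in W}\min\{q,\;C_0r^2P(w)\}^{n-1}\le e^{-cn}.
\end{equation}

If $w\in W$ and $|\theta|\le R^{-2}$, then
$\psi(\theta w)\le\pi^2|\theta|^2\|w\|^2\le4\pi^2nR^{-2}=o(1)$. Integrating over this
disc shows that $P(w)\ge R^{-4}$. So $W$ is the union of the $O(L)$ classes
\[
W_\rho:=\{w\in W:\rho<P(w)\le2\rho\},\qquad
\rho\in\{\tfrac12,\tfrac14,\tfrac18,\dots\},\quad\rho\ge\tfrac12R^{-4}.
\]
For each class, apply Lemma~\ref{lem:count} with $k:=\lceil r^2L\rceil$ and
$\ell:=k^2L^2$. Since $|\Omega|e^{-\mu L^2/8}=o(1)$, this gives
\[
|W_\rho|\le\rho^{-\ell}\Delta^n,\qquad
\Delta=1+o(1)+\frac4{k\rho}\le\frac6\rho .
\]
Put $m:=\min\{q,2C_0r^2\rho\}$. Use the first entry of this minimum against the term
$1+o(1)$ in $\Delta$, and the second against the term $4/(k\rho)$. Uniformly in
$\rho$, we get
\[
m\Delta\le q+o(1)+\frac{8C_0r^2}{k}=q+o(1).
\]
The contribution of $W_\rho$ to \eqref{eq:sum} is therefore at most
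\[
\rho^{-\ell}\Delta\,(m\Delta)^{n-1}\le6\rho^{-\ell-1}(q+o(1))^{n-1}.
\]
Finally, $\log\rho^{-\ell-1}=O(\ell L)=O(r^4L^5)=o(n)$ by \eqref{eq:param}. Since
$q<1$ is a constant, summing over the $O(L)$ classes proves \eqref{eq:sum}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:unstructured}}\label{sec:app}

\begin{proof}
This is the usual reduction to the distance between a row and the span of the other
rows; compare \cite{RV}. Let $Y_1,\dots,Y_n$ be the rows of $M_n$, and let $V_j$ be
the span of all rows other than $Y_j$. If $s_n(M_n)\le\eta$, then some unit vector
$u$ satisfies $\|\sum_ju_jY_j\|\le\eta$. For an index $j$ with $|u_j|\ge n^{-1/2}$,
this gives $\dist(Y_j,V_j)\le\sqrt n\,\eta$. Hence
\[
\Pr(s_n(M_n)\le\eta)\le\sum_{j=1}^n
\Bigl(\Pr(\mathcal E_j)+
\Pr\bigl(\{\dist(Y_j,V_j)\le\sqrt n\,\eta\}\cap\mathcal E_j^c\bigr)\Bigr).
\]
Fix $j$, condition on a value of $A_j$ for which $\mathcal E_j$ fails, and choose a
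unit vector $v\in\ker A_j$. Then $|Y_j\cdot v|\le\dist(Y_j,V_j)$, and $Y_j\cdot v$
has the law of $X\cdot v$ plus a constant. Because $\mathcal E_j$ fails, $v$
satisfies the hypothesis of Lemma~\ref{lem:far} with $\alpha=\sqrt L$. Apply that
lemma with $t:=\sqrt n\,\eta+e^{-L/2}$, noting that $t^2R^2\ge e^L\ge L$. It shows
that the conditional probability of $\dist(Y_j,V_j)\le\sqrt n\,\eta$ is at most
\[
C\left(n^{3/2}\eta+ne^{-L/2}+e^{-2\lambda L}\right).
\]
Sum over $j$. Since $L=n^\kappa$, the polynomial factors in front of the
exponentials can be absorbed by decreasing $c$, and the proposition follows.
\end{proof}

\end{document}
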